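\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
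\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\RInd}{RInd}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bK}{\mathbb K}
\newcommand{\bO}{\mathbb O}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sH}{\mathsf H}
\newcommand{\Kos}{\mathrm{Kos}}

\begin{document}

\title[Line operators and QK Whitney]{Line operators and a categorification of the quantum K Whitney presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14M15, 14N35, 14F08; Secondary 22E67, 81T60}
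\keywords{Quantum K theory, semi-infinite flag manifolds, line operators, Coulomb branch, Seiberg duality.}

\begin{abstract}
The Whitney presentation of the quantum K ring of a partial flag variety $X$ was predicted by comparing a three-dimensional quiver gauge theory with the sigma model of $X$. We prove a categorical form of this comparison. We construct a triangulated category of line operators for the gauge theory, using coherent sheaves on the loop space of the quiver, and we show that it embeds fully faithfully in the derived category of the cone over the semi-infinite flag manifold of $X$. The image depends only on $X$. It follows that the Seiberg-like duality between a flag quiver and its dual is an equivalence of idempotent completed categories. The Coulomb branch equations lift to isomorphisms between complexes of Wilson lines, and the completed Grothendieck group is the equivariant quantum K ring of $X$.
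\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{GMSXZZa,GMSXZZb}, Gu, Mihalcea, Sharpe, Xu, Zhang and Zou conjectured two equivalent presentations for the equivariant quantum K ring of a partial flag variety $X$, the Coulomb branch presentation and the Whitney presentation. The conjecture has since been proved \cite{HK}, see also \cite{AHMOX}. The physical reason for it is a much stronger assertion: a certain 3d $\cN=2$ quiver gauge theory flows to the sigma model with target $X$. The line operators of such a theory should form a category, and the ring records only their classes when they are wrapped on a circle. One therefore expects an equivalence of categories behind the Whitney relations.

The purpose of this paper is to formulate and prove such an equivalence, for all partial flag varieties. On the gauge theory side we use coherent sheaves on the loop space of the quiver, modulo the loop group. On the sigma model side we use graded modules over the coordinate ring of the semi-infinite flag manifold. The functor between them takes derived gauge invariants. Its finite dimensional analogue is far from an equivalence, since it kills a nontrivial irreducible representation of $\SL_r$ placed at the origin. On the loop space nothing is lost.

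The closest earlier work is that of Dimofte, Niu and Py \cite{DNP}. They study the \emph{perturbative} category of line operators of a 3d $\cN=2$ theory and relate it to sheaves on the loop space which are equivariant for the loop Lie algebra. They ask for the relation between this category and the quantum K ring, and point out that it will likely need a nonperturbative description of the category \cite[\S 1]{DNP}. Derived gauge invariants appear in the work of Costello, Dimofte and Gaiotto \cite{CDG} as local operators on a Neumann boundary. At the level of Grothendieck groups, Kato \cite{Kato2,Kato3} identified quantum K theory with the K theory of semi-infinite flag manifolds. Seiberg-like dualities in three dimensions were proposed in \cite{BCC}, and their action on rings of Wilson loops was studied in \cite{KW}. For categorifications in other directions, see Mann and Robalo \cite{MR} on stable maps, and Cautis and Williams \cite{CW} on Coulomb branches of four-dimensional theories.

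\subsection{Statement of results}
Let $X=\Fl(r_1,\dots,r_k;n)$, with tautological bundles $\cS_1\subset\dots\subset\cS_k$ and with the action of the diagonal torus $T\subset\GL_n$. Put $r_0=0$, $r_{k+1}=n$ and $E_j=\C^{r_j}$. Then $X=V^\circ/G$, where
\[
V=\bigoplus_{j=1}^k\Hom(E_j,E_{j+1}),\qquad G=\prod_{j=1}^k\GL(E_j),
\]
and $V^\circ$ is the set of injective maps. Let $\bO=\C[\![z]\!]$ and $\bK=\C(\!(z)\!)$.

Consider the coherent sheaves on $V\otimes\bK$ which are equivariant for an Iwahori subgroup. Pushing forward to a parahoric subgroup is a Verdier localization. We define the \emph{category of line operators} $\cC$ as the quotient by the kernels of all these localizations; see Definition~\ref{defn:C}. Each representation $U$ of $G$ gives a \emph{Wilson line} $W(U)=\C[V\otimes\bO]\otimes U$. Gauge transformations with winding number one give autoequivalences $q_1,\dots,q_k$, the \emph{Novikov functors}. In physical terms, the morphisms created by the quotient are the monopole operators.

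Let $R$ be the multihomogeneous coordinate ring of the space of formal quasimaps to $X$; it is a sum of dual global Weyl modules. The translates of $\Spec R$ exhaust the cone $Z$ over the semi-infinite flag manifold of $X$. Let $\cD$ be the derived category of graded sheaves on $Z$, defined in \S\ref{sec:semiinf}. Let $\cD_X\subset\cD$ be the thick subcategory generated by the Hecke transforms of $R$ under $\GL_n(\bK)$, their Novikov translates, and their grading shifts. The quiver plays no role in the definition of $\cD_X$. Our main result is the following, cf.\ Theorems~\ref{thm:ff} and~\ref{thm:image}.

\begin{thm}\label{thm:main}
For every partial flag variety $X$, taking derived gauge invariants defines a fully faithful functor $\Gamma:\cC\to\cD$. It sends the trivial Wilson line to $R$, and it identifies the idempotent completion of $\cC$ with $\cD_X$.
\end{thm}

The variety $X$ is also the variety of flags of dimensions $n-r_k,\dots,n-r_1$ in the dual space. This description gives a gauge theory with a different gauge group and different matter.

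\begin{cor}[Seiberg-like duality]\label{cor:dual}
The categories of line operators of the quivers $(r_1,\dots,r_k;n)$ and $(n-r_k,\dots,n-r_1;n)$ have equivalent idempotent completions. The equivalence preserves the trivial Wilson line and matches $q_j$ with $q_{k+1-j}$.
\end{cor}

To prove Theorem~\ref{thm:main} we resolve a Wilson line by free modules over the ring of functions on the whole loop space. For free modules the theorem follows from the Borel--Weil--Bott theorem and the fact that $\rho$ is the only regular weight in the fundamental alcove. The resolution is infinite, and the difficulty is to show that it converges in $\cC$. This requires cohomology vanishing which is uniform over growing affine Schubert varieties; see Proposition~\ref{prop:amp}.

Our last result recovers the quantum K ring from $\cC$. Let $\K^+\subset\K_0(\cC)$ be spanned by the Wilson lines, with all their equivariant twists, and by their images under the monomials in $q_1,\dots,q_k$. Let $\hbar$ be the character of loop rotation, and let $\fm=\langle q_1,\dots,q_k\rangle$.

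\begin{thm}\label{thm:K}
The Coulomb branch equations of \cite{GMSXZZa,GMSXZZb} are the classes of isomorphisms in $\cC$. There is an isomorphism of $\K_T(\pt)[\![q]\!]$-modules
\[
\varprojlim_N\ \K^+/(\hbar-1,\fm^N)\K^+\ \cong\ \QK_T(X)
\]
sending $W(\wedge^{\ell_1}E_{j_1}\otimes\dots\otimes\wedge^{\ell_m}E_{j_m})$ to the quantum product $\wedge^{\ell_1}\cS_{j_1}\star\dots\star\wedge^{\ell_m}\cS_{j_m}$.
\end{thm}

The proof of Theorem~\ref{thm:K} uses the Whitney presentation, while the proof of Theorem~\ref{thm:main} does not. Physics serves only as motivation, and two features of our model should be noted. First, following the usual convention for semi-infinite flag manifolds, we divide only by gauge transformations of constant determinant. The remaining abelian loop group acts as a symmetry on both sides. Second, we do not construct an operator product on $\cC$. The ring structure in Theorem~\ref{thm:K} is induced by the tensor product of representations.

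\section{The category of line operators}\label{sec:cat}

In this section we define $\cC$, $\cD$ and $\Gamma$, and we compute morphisms out of free modules.

\subsection{Preliminaries}
Let $\cG^1=\prod_j\SL(E_j\otimes\bK)$ and $\cG=((\cG^1\cdot G)\times T)\rtimes\C^\times$, where $\C^\times$ rotates the loop. The quotient $A=\cG/\cG^1=(\C^\times)^k\times T\times\C^\times$ is a torus, and \emph{graded} will mean $A$-equivariant. The function ``coefficient of $z^m$'' has loop weight $\hbar^m$. The weight for $(\C^\times)^k$ is the \emph{multidegree}. The \emph{degree} is the weight for the central cocharacter of $G$ acting on $E_j$ by $t^{k+1-j}$, so that linear functions on $V\otimes\bK$ have degree one. Cohomological degrees will always be named as such.

In $E_j\otimes\bK$ fix the standard chain of lattices $\Lambda_j^m\supset\Lambda_j^{m+1}$, $m\in\Z$, with one dimensional quotients, $\Lambda_j^0=E_j\otimes\bO$ and $\Lambda_j^{m+r_j}=z\Lambda_j^m$. Let $I\subset\cG$ be the stabilizer of all these lattices, and let $I^1=I\cap\cG^1$. Thus $I/I^1=A$. Let $P_{j,m}\supset I$ be the stabilizer of $\Lambda_j^m$ and of the chains at all nodes other than $j$.

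For an $I$-stable lattice $L\subset V\otimes\bK$, write $\C[L]$ for its ring of polynomial functions. Let $\Coh(L)$ be the triangulated subcategory of the derived category of $I$-equivariant $\C[L]$-modules generated by the modules $\C[L]\otimes U$, with $U$ a finite dimensional representation of $I$. If $L\subset L'$, the Koszul resolution shows that push-forward maps $\Coh(L)$ to $\Coh(L')$. Set
\[
\cA=\varinjlim_L\Coh(L).
\]
The lattices $L_M=z^{-M}(V\otimes\bO)$, $M\ge0$, are cofinal, and so are the lattices stable under a given parahoric subgroup $P\supset I$.

The \emph{Demazure functor} $D_P:\cA\to\cA$ is $D_PF=\RInd_I^PF=\RG(P/I,F)$, computed on a $P$-stable lattice. It has finite cohomological dimension and a counit $D_PF\to F$. The counit is an isomorphism when $F$ is $P$-equivariant, so its cone is always killed by $D_P$. The idea of encoding equivariance by these functors is taken from Demazure descent \cite{AK}.

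\begin{defn}\label{defn:C}
Let $\cN\subset\cA$ be the thick subcategory generated by the objects killed by at least one of the functors $D_{P_{j,m}}$. The \emph{category of line operators} is $\cC=\cA/\cN$. For a representation $U$ of $G\times T\times\C^\times$, the Wilson line is $W(U)=\C[L_0]\otimes U$.
\end{defn}

A parahoric which differs from $I$ at a single node lies in some $P_{j,m}$, and a general $D_P$ is a composition of functors for such parahorics. Hence $D_PF\cong F$ in $\cC$ for all $P$ and $F$.

Let $\pi_j\in\GL(E_j\otimes\bK)$ be the monomial matrix with $\pi_j\Lambda_j^m=\Lambda_j^{m-1}$ and $\pi_j^{r_j}=z^{-1}$. It normalizes $I$ and permutes the $P_{j,m}$. Transport along $\pi_j$ is the Novikov functor $q_j:\cC\to\cC$. Apply $D_P$ with $P$ the stabilizer of $\Lambda_1^0,\dots,\Lambda_k^0$, and note that each $L_M$ is a Novikov translate of $L_0$. This shows that \emph{$\cC$ is generated as a triangulated category by the objects $q^\beta W(U)$, $\beta\in\Z^k$.}

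For a word $w$ in the subgroups $P_{j,m}$, let $D_w$ be the composition of the corresponding functors. If $w$ is a subword of $w'$, then the counit of $D_{w'}$ factors through that of $D_w$. Functors at different nodes commute, compatibly with the counits. A statement holds \emph{for long $w$} if it holds for all words containing a certain word as a subword, up to this commutation.

\begin{lemma}\label{lemma:roof}
If $N\in\cN$, then $D_wN\to N$ is zero for long $w$. Every morphism $F\to F'$ in $\cC$ is represented, for long $w$, by a morphism $D_wF\to F'$ in $\cA$.
\end{lemma}

\begin{proof}
The first claim is clear for the generators of $\cN$, and it passes to shifts and summands. Let $N'\to N\to N''$ be a triangle, and suppose that $w$ works for $N''$ and $w'$ for $N'$. Then $D_wN\to N$ factors through $N'$. Hence $D_{w'}D_wN\to N$ factors through $D_{w'}N'\to N'$, which is zero. For the second claim, take a roof $F\leftarrow F''\to F'$ whose left arrow has cone $N\in\cN$. For long $w$ the composition $D_wF\to F\to N$ vanishes, so $D_wF\to F$ lifts to $F''$.
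\end{proof}

\subsection{The semi-infinite flag manifold}\label{sec:semiinf}
Put $R_M=\C[L_M]^{I^1}$ and $R=R_0$. These are also the invariants of $\prod_j\SL(E_j\otimes\bO)$. Examples of invariants are the coefficients of the Pl\"ucker series
\[
p_j=\wedge^{r_j}(v_k\cdots v_j)\in\wedge^{r_j}\bK^n,\qquad v=(v_1,\dots,v_k)\in V\otimes\bK.
\]
Let $\widetilde X=V^\circ/\prod_j\SL(E_j)$, a torus bundle over $X$ which is homogeneous under $\SL_n$. Since $V\setminus V^\circ$ has codimension at least two, $R$ is the ring of regular functions on the arc space of $\widetilde X$. This ring is the direct sum, over $d\in\N^k$, of the duals of the global Weyl modules of highest weight $\sum d_j\varpi_{r_j}$, and it is generated by the coefficients of the $p_j$; see \cite{BF,Kato1,FM}.

Thus the $\Spec R_M$ form an increasing sequence of closed subschemes of $\prod_j\wedge^{r_j}\bK^n$, cofinal among the translates of $\Spec R$ under the maps $p_j\mapsto z^{\beta_j}p_j$. Their union $Z$ is the cone over the semi-infinite flag manifold. Writing $D(R_M)$ for the derived category of graded $R_M$-modules, we set
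\[
\cD=\varinjlim_MD(R_M).
\]
We again denote by $q_j$ the autoequivalence of $\cD$ induced by $p_j\mapsto zp_j$.

For a lattice $\Lambda=g\bO^n\subset\bK^n$, let $R(\Lambda)$ be the coordinate ring of $g\cdot\Spec R\subset Z$. A \emph{Hecke transform} of $R$ is an object
\begin{equation}\label{eqn:hecke}
\RG\big(Y,\cE\otimes R(\Lambda)\big)\in\cD,
\end{equation}
where $Y$ is a smooth projective $(T\times\C^\times)$-variety, $\Lambda$ is an equivariant family of lattices in $\bK^n$ over $Y$, and $\cE$ is an equivariant vector bundle. We let $\cD_X$ be the smallest thick subcategory of $\cD$ which contains these objects and is stable under the $q_j^{\pm1}$ and under twists by characters of $A$.

The derived functor of $I^1$-invariants maps $\Coh(L_M)$ to $D(R_M)$, compatibly in $M$. It can be computed by first inducing to a parahoric, so it kills $\cN$. We obtain a functor
\[
\Gamma=\RG(I^1,-):\cC\to\cD
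\]
which commutes with the $q_j$.

\subsection{Free modules}
An inverse system $(F_M)$ is \emph{pro-zero} if for each $M$ some transition map $F_{M'}\to F_M$ vanishes. This property is stable under extensions. When $M$ occurs at several places in a formula, we may let these occurrences vary independently, because the diagonal is cofinal.

The functors $D_P$ and $\Gamma$ are also defined on the bounded derived category $D^b(I)$ of finite dimensional representations of $I$. Define $\cN_0\subset D^b(I)$ in the same way as $\cN$. The first claim of Lemma~\ref{lemma:roof} holds for $\cN_0$, with the same proof.

\begin{lemma}\label{lemma:alcove}
Let $U\in D^b(I)$. Then $\Gamma U$ is finite dimensional, and the cone of the natural map $\Gamma U\to U$ lies in $\cN_0$. For long $w$, the map $\Gamma U=D_w\Gamma U\to D_wU$ is injective on cohomology.
\end{lemma}

\begin{proof}
The objects satisfying the first claim form a triangulated subcategory containing $\cN_0$. It also contains the characters of $A$. Indeed $\Gamma\C=\C$, because by \cite{GL} the trivial representation of $\mathfrak{sl}_r$ does not occur in $\HH^{>0}(z\,\mathfrak{sl}_r[z])$. It remains to treat an arbitrary character $\C_\lambda$ of $I$.

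Let $P$ be the minimal parahoric of a simple affine root $\alpha$. By the Borel--Weil--Bott theorem on $P/I=\bP^1$, the complex $D_P\C_\lambda$ vanishes if $\langle\lambda,\alpha^\vee\rangle=-1$, and in general it is a shift of $D_P\C_{\lambda-(\langle\lambda,\alpha^\vee\rangle+1)\alpha}$. On the restriction of $\lambda+\rho$ to the torus of $\SL_{r_j}$, these moves are the reflections in the walls of the alcove
\[
\{\mu\text{ dominant}:\langle\mu,\theta^\vee\rangle\le r_j\},
\]
where $\theta$ is the highest root. The only weight in the interior of this alcove is $\rho$. So modulo $\cN_0$, every character is zero or a shift of a character of $A$. This proves the first claim.

Now complete the natural map to a triangle $N\to\Gamma U\to U$. For long $w$ the map $D_wN\to D_w\Gamma U=\Gamma U$ is zero, since it factors through $D_wN\to N$. This gives the injectivity.
\end{proof}

\begin{lemma}\label{lemma:free}
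Let $U\in D^b(I)$ and $F'\in\cA$.
\begin{enumerate}
\item For every word $w$, $\ \varinjlim_M\Hom_\cA\big(D_w(\C[L_M]\otimes U),F'\big)=\Hom_I(D_wU,F')$.
\item The cones of $\C[L_M]\otimes\Gamma U\to\C[L_M]\otimes U$ form a pro-zero system in $\cC$.
\item The functor $\Gamma$ induces a bijection $\varinjlim_M\Hom_\cC(\C[L_M]\otimes U,F')\to\Hom_A(\Gamma U,\Gamma F')$.
\end{enumerate}
Here $\Hom_I$ and $\Hom_A$ are taken in the derived categories of representations.
\end{lemma}

\begin{proof}
If $L$ is $P$-stable, then $D_P(\C[L]\otimes U)=\C[L]\otimes D_PU$. Such lattices are cofinal, so the systems $D_w(\C[L_M]\otimes U)$ and $\C[L_M]\otimes D_wU$ are isomorphic as pro-objects. Part (1) follows by adjunction.

If $D_PU=0$, the same formula shows that the system $\C[L_M]\otimes U$ is pro-zero in $\cC$. Hence this holds for all $U\in\cN_0$, and (2) follows from Lemma~\ref{lemma:alcove}.

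By (2), it suffices to prove (3) when $U$ is a character of $A$. Then $D_wU=U$ for all $w$. By (1) and Lemma~\ref{lemma:roof}, the first map in
\[
\Hom_I(U,F')\to\varinjlim_M\Hom_\cC(\C[L_M]\otimes U,F')\to\Hom_A(U,\Gamma F')
\]
is surjective. The composition is bijective, so both maps are bijective.
\end{proof}

\section{Vanishing theorems on towers of lattices}\label{sec:van}

In this section we bound the cohomology of long Demazure functors on the Koszul resolution of a Wilson line.

\subsection{Preliminaries}
Let $\Lambda_0=\bO^r$. Denote by $Y_m^+$ the variety of ascending chains of lattices $\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_m$ with one dimensional quotients, and by $Y_m^-$ the variety of descending chains. Both are towers of $\bP^{r-1}$-bundles. A representation $U$ of $\GL_r(\bO)$ gives a vector bundle $U(\Lambda_m)$ on each of them. We say that $U$ is \emph{polynomial of degree $a$} if it is finite dimensional and its composition factors are Schur modules $\fS_\nu(\C^r)$ for partitions $\nu$ of $a$. The line bundle $\det(\Lambda_m/z\Lambda_m)$ is trivial, so we may ignore twists by the determinant.

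Take $r=r_j$, let $m$ be divisible by $r$, and put
\[
D^-_{j,m}=D_{P_{j,0}}D_{P_{j,1}}\cdots D_{P_{j,m}},\qquad D^+_{j,m}=D_{P_{j,0}}D_{P_{j,-1}}\cdots D_{P_{j,-m}}.
\]
For a representation $U$ of $P_{j,0}$ we have
\begin{equation}\label{eqn:tower}
D^\pm_{j,m}U=\RG\big(Y_m^\pm,U(\Lambda_m)\big).
\end{equation}
Indeed, $P_{j,0}\times^I\dots\times^IP_{j,m}/I$ parametrizes sequences of periodic lattice chains, starting from the standard one, in which the chains numbered $t$ and $t+1$ share their $t$-th lattice. Remembering only the shared lattices is an iterated flag bundle over $Y_m^-$, and our vector bundle is pulled back from the base. The case of $Y_m^+$ is the same.

\subsection{Ascending and descending towers}
The two towers have complementary properties. On the first we obtain a strict bound.

\begin{lemma}\label{lemma:up}
If $U$ is polynomial of degree $a$, then $\HH^s(Y_m^+,U(\Lambda_m))=0$ for $s>(1-1/r)a$.
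\end{lemma}

\begin{proof}
We push forward one step at a time. For a step $\Lambda\subset\Lambda'$, put $E=\Lambda/z\Lambda$ and $\ell=z\Lambda'/z\Lambda\subset E$. Then $\Lambda'/z\Lambda'$ is an extension of $\ell$ by $E/\ell$. Therefore $\fS_\nu(\Lambda'/z\Lambda')$ is filtered by the bundles $\fS_\lambda(E/\ell)\otimes\ell^x$, where
\[
\nu_1\ge\lambda_1\ge\nu_2\ge\dots\ge\lambda_{r-1}\ge\nu_r,\qquad x=|\nu|-|\lambda|\ge\nu_r.
\]
Apply Bott's theorem to the weight $(\lambda,x)$. If $x\le\lambda_{r-1}$, the direct image is $\fS_{(\lambda,x)}E$, in cohomological degree zero. Otherwise it vanishes, or it is some $\fS_{\nu'}E$ in cohomological degree at most $r-1$, with $|\nu'|=|\nu|$ and $\nu'_r=\lambda_{r-1}+1$.

So the last part of the partition never decreases, and it increases at every step which produces higher cohomology. The last part is at most $a/r$. Hence there are at most $a/r$ such steps, and each contributes at most $r-1$.
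\end{proof}

On the second tower the bound is weaker, but we may add fewer than $r$ copies of the dual lattice at no cost. The vanishing \eqref{eqn:quot} below is of the same kind as results on tautological bundles over Quot schemes in \cite{MOS,MN}. We deduce it from Teleman's quantization theorem \cite{Tel}, in the following form; see \cite[Thm.~3.29]{HL}.

Let a reductive group act on a vector space, with a fixed stability character, and let $F$ be a representation. For each unstable Kempf--Ness stratum, orient its one-parameter subgroup so that the weights of the normal bundle are positive, and let $\eta$ be their sum. If for each stratum all weights of $F$ are greater than $-\eta$, then the invariant cohomology of $\cO\otimes F$ is unchanged by restriction to the semistable locus.

\begin{lemma}\label{lemma:down}
Let $U$ be polynomial of degree $a$, let $r'<r$, and let $b\ge0$. For $s>a$ the inverse system
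\[
\HH^s\Big(Y_m^-,\ U(\Lambda_m)\otimes\wedge^b\big(\C^{r'}\otimes\Lambda_m^\vee/z^M\Lambda_m^\vee\big)\Big),\qquad M\ge0,
\]
is pro-zero.
\end{lemma}

\begin{proof}
We may assume that $U(\Lambda_m)=E^{\otimes a}$, where $E=\Lambda_m/z\Lambda_m$. Put $\cQ=\Lambda_0/\Lambda_m$. Since $z^{M+m}\Lambda_m^\vee\subset z^M\Lambda_0^\vee\subset z^M\Lambda_m^\vee$, we may replace $\Lambda_m^\vee/z^M\Lambda_m^\vee$ by $\Lambda_m^\vee/z^M\Lambda_0^\vee$, which is an extension of $\cQ^*$ by a trivial bundle. The triangle
\[
E\to\Lambda_0/z\Lambda_0\to\mathrm{cone}(z:\cQ\to\cQ)
\]
shows that $E^{\otimes a}$ is an iterated extension of objects $\cQ^{\otimes c}[-t]$ with $t\le a$. It is therefore enough to prove that, for all $b,c\ge0$,
\begin{equation}\label{eqn:quot}
\HH^{>0}\big(Y_m^-,\ \cQ^{\otimes c}\otimes\wedge^b(\C^{r'}\otimes\cQ^*)\big)=0.
\end{equation}

Let $Q=\C^m$. The Quot scheme of length $m$ quotients of $\C[z]^r$ is the quotient by $\GL(Q)$ of the set of pairs $(\phi,u)\in\End(Q)\times\Hom(\C^r,Q)$ for which the image of $u$ generates $Q$ under $\phi$. The unstable strata are indexed by the codimension $e\ge1$ of the subspace $Q'$ generated by this image. The one-parameter subgroup has weight $0$ on $Q'$ and weight $1$ on $Q/Q'$. The normal bundle is a quotient
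\[
\big(\Hom(Q',Q/Q')\oplus\Hom(\C^r,Q/Q')\big)\big/\Hom(Q',Q/Q'),
\]
so $\eta=re$. The weights of $Q^{\otimes c}\otimes\wedge^b(\C^{r'}\otimes Q^*)$ are at least $-r'e>-\eta$. By the quantization theorem, the associated bundle has no higher cohomology on the Quot scheme.

The locus where $\phi$ is nilpotent is cut out by a regular sequence of global functions, the coefficients of the characteristic polynomial. By the Koszul resolution, the vanishing persists on this locus. Finally, $Y_m^-$ maps to this locus by a smooth base change of the Springer resolution, so the derived push-forward of $\cO$ is $\cO$. This proves \eqref{eqn:quot}.
\end{proof}

\subsection{The Koszul complex of a Wilson line}
Put $B_{j,M}=(\Lambda_j^0\otimes_\bO(\Lambda_{j+1}^0)^\vee)\otimes_\bO\bO/z^M$, where $\Lambda^0_{k+1}=\bO^n$. The residue pairing identifies $\bigoplus_jB_{j,M}$ with $(L_M/L_0)^*$, and we use this to fix the action of loop rotation. For $a\in\N^k$ put $\Omega^a_M=\bigotimes_j\wedge^{a_j}B_{j,M}$. The Koszul complex $\Kos_M$, with terms
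\[
\C[L_M]\otimes\Omega_M^a\,[\,|a|\,],\qquad|a|=a_1+\dots+a_k,
\]
resolves $\C[L_0]$. These resolutions form an inverse system.

Let $U$ be an irreducible representation of $G\times T\times\C^\times$. Choose $c\in\N^k$ such that, up to a character, the $i$-th tensor factor $U_i$ of $U$ is polynomial of degree $c_i$. For $0\le j\le k$ and $m$ divisible by all $r_i$, define
\begin{align*}
D^{(j)}_m&=D^+_{1,m}\cdots D^+_{j,m}\,D^-_{j+1,m}\cdots D^-_{k,m},\\
s_j(a)&=\sum_{i\le j}\Big(1-\frac1{r_i}\Big)(a_i+c_i+r_ia_{i-1})+\sum_{i>j}(a_i+c_i),
\end{align*}
where $a_0=0$. For each fixed $j$, the word defining $D_m^{(j)}$ is long when $m$ is large.

\begin{prop}\label{prop:amp}
For $s>s_j(a)$, the systems $\HH^s\big(D_m^{(j)}(U\otimes\Omega_M^a)\big)$ and $\HH^s\big(\Gamma(U\otimes\Omega_M^a)\big)$, indexed by $M$, are pro-zero.
\end{prop}

\begin{proof}
By \eqref{eqn:tower}, the first system is the cohomology of a vector bundle on a product $Y_1\times\dots\times Y_k$ of towers. We push forward along $Y_k$, then along $Y_{k-1}$, and so on. When we reach $Y_i$, the part of the bundle which depends on $Y_i$ is associated to
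\[
U'\otimes U_i\otimes\wedge^{a_{i-1}}B_{i-1,M},
\]
where $U'$ is polynomial of degree $a_i$ at the node $i$. For $i=k$ this holds with $U'=\wedge^{a_k}B_{k,M}$.

Suppose that $i>j$. On the fiber $Y_i$ we have $B_{i-1,M}\cong\C^{r_{i-1}}\otimes\Lambda_m^\vee/z^M\Lambda_m^\vee$, and $r_{i-1}<r_i$. By Lemma~\ref{lemma:down}, the direct images in cohomological degrees above $a_i+c_i$ are pro-zero.

Suppose that $i\le j$. Up to the determinant, $E_i^*$ is polynomial of degree $r_i-1$. By Lemma~\ref{lemma:up}, the direct images vanish in cohomological degrees above $(1-1/r_i)(a_i+c_i+r_ia_{i-1})$.

In both cases each direct image is associated to a representation which is polynomial of degree $a_{i-1}$ at the node $i-1$. It serves as $U'$ in the next step, where the index $M$ of the remaining factors varies independently. The Leray spectral sequence now gives the first claim.

For the second claim, fix $M$. By Lemma~\ref{lemma:alcove}, there is an $m$ such that $\HH^s(\Gamma(U\otimes\Omega_M^a))$ injects into $\HH^s(D_m^{(j)}(U\otimes\Omega_M^a))$. By naturality, a transition map to the index $M$ which vanishes in the first system also vanishes in the second.
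\end{proof}

For fixed $a$, the composition factors of $U\otimes\Omega_M^a$ lie in a finite set up to characters of $A$. So both complexes in Proposition~\ref{prop:amp} have cohomology in a finite range which is independent of $M$.

\section{The equivalence with the semi-infinite flag manifold}\label{sec:equiv}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:dual}.

\subsection{The trivial Wilson line}
We first show that the derived invariants of the ring of arcs are not derived. For Grassmannians this can also be extracted from Howe duality for current groups \cite{FKM}; for underived invariants of arc spaces see \cite{LSS}.

\begin{prop}\label{prop:vac}
We have $\Gamma(\C[L_M])=R_M$. For every $U$, the complex $\Gamma W(U)$ is bounded.
\end{prop}

\begin{proof}
We show by induction on $d$ that the degree $d$ part $H_M$ of $\HH^i(\Gamma\C[L_M])$ vanishes for all $i>0$ and all $M$. For $d=0$ this is the equality $\Gamma\C=\C$.

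Let $d>0$. In degree $d$, the complex $\Gamma(\Kos_M/\C[L_M])$ has a finite filtration indexed by the $a$ with $0<|a|\le d$. By Lemma~\ref{lemma:free}(2) and the induction hypothesis, the piece indexed by $a$ is pro-isomorphic to
\[
(R_M)_{d-|a|}\otimes\Gamma(\Omega_M^a)[\,|a|\,].
\]
Let $j$ be the least index with $a_j\ne0$. With $c=0$ we have $s_j(a)=|a|-a_j/r_j<|a|$. By Proposition~\ref{prop:amp}, the cohomology of this piece is pro-zero in cohomological degrees $\ge0$. Hence the maps $H_M\to H_0$ have pro-zero kernels and cokernels.

The transition maps between the cokernels are surjective, so the cokernels vanish. In particular $H_1\to H_0$ is onto. Multiplication by $z^M$ on $V\otimes\bK$ identifies $H_{M+1}\to H_M$ with $H_1\to H_0$, so all these maps are onto. Then the transition maps between the kernels are surjective as well, and the kernels vanish. Thus $H_1\cong H_0$, preserving loop weights. On the other hand, multiplication by $z$ gives $H_1\cong\hbar^{-d}H_0$. The loop weights of $H_0$ are bounded below, so $H_0=0$, and then all $H_M=0$.

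Finally, apply the same filtration to $U\otimes\Kos_M$ and use $s_0(a)=|a|+|c|$. This gives $\HH^i(\Gamma W(U))=0$ for $i>|c|$.
\end{proof}

Combining this with Lemma~\ref{lemma:free}(2), we obtain for $U\in D^b(I)$ and $N\in\cD$
\begin{equation}\label{eqn:freeD}
\varinjlim_M\Hom_\cD\big(\Gamma(\C[L_M]\otimes U),N\big)=\varinjlim_M\Hom_\cD(R_M\otimes\Gamma U,N)=\Hom_A(\Gamma U,N).
\end{equation}

\subsection{Full faithfulness}

\begin{thm}\label{thm:ff}
The functor $\Gamma:\cC\to\cD$ is fully faithful.
\end{thm}

\begin{proof}
It suffices to treat morphisms from $F=W(U)$, with $U$ irreducible, to an arbitrary $F'$.

For $p\in\N^k$, let $F^p_M\subset U\otimes\Kos_M$ be the subcomplex of terms with $a_i<p_i$ for all $i$. The quotient complex has a filtration with subquotients $C_{1,M},\dots,C_{k,M}$, where $C_{j,M}$ consists of the terms with
\[
a_i<p_i\ \text{ for }i<j,\qquad a_j\ge p_j.
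\]
For these terms $|a|-s_j(a)\ge p_j/r_j-\gamma_j$, where $\gamma_j$ depends only on $U$ and $p_1,\dots,p_{j-1}$. Given an integer $\nu$, we can therefore choose $p_1,\dots,p_k$ successively so that
\begin{equation}\label{eqn:conn}
s_j(a)-|a|<-\nu\quad\text{for all $j$ and all terms $a$ of $C_{j,M}$}.
\end{equation}

\emph{Step 1. If $F'\in\cA$ lies in cohomological degrees $>-\nu$, then}
\begin{equation}\label{eqn:stepC}
\Hom_\cC(F,F')=\varinjlim_M\Hom_\cC(F_M^p,F').
\end{equation}
We must show that $\varinjlim_M\Hom_\cC(C_{j,M},F'')=0$ when $F''$ lies in cohomological degrees $\ge-\nu$. By Lemma~\ref{lemma:roof}, it is enough to show that $\varinjlim_M\Hom_\cA(DC_{j,M},F'')=0$ for each $D=D_m^{(j)}$. Let $\delta$ be the cohomological dimension of $D$. The quotient of $C_{j,M}$ formed by the terms with $|a|>\delta+\nu$ contributes nothing. Finitely many $a$ remain. By Lemma~\ref{lemma:free}(1), each contributes
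\[
\varinjlim_M\Hom_I\big(D(U\otimes\Omega_M^a)[\,|a|\,],F''\big),
\]
which vanishes by Proposition~\ref{prop:amp} and \eqref{eqn:conn}.

\emph{Step 2. If $N\in\cD$ lies in cohomological degrees $>-\nu$, then}
\begin{equation}\label{eqn:stepD}
\Hom_\cD(\Gamma F,N)=\varinjlim_M\Hom_\cD(\Gamma F_M^p,N).
\end{equation}
Assume first that the degrees of $N$ are bounded above. The terms of $\Gamma C_{j,M}$ with $|a|$ large live in higher degrees than $N$, so they contribute nothing. Finitely many $a$ remain. These have no morphisms to $N$ or $N[1]$ in the limit, by \eqref{eqn:freeD}, Proposition~\ref{prop:amp} and \eqref{eqn:conn}. This proves \eqref{eqn:stepD} under our assumption.

By \eqref{eqn:freeD}, the right side of \eqref{eqn:stepD} vanishes for any $N$ living in degrees above $\deg U+|p|$. Since $\nu$ was arbitrary, the case just proved shows that $\Gamma F$ is tame in the sense of Appendix~\ref{app}. In particular $R$ is tame. By Proposition~\ref{prop:tame}, for $d$ large both sides of \eqref{eqn:stepD} vanish on the subcomplex $N_{>d}$ of elements of degree $>d$, and on $N_{>d}[1]$. We may therefore replace $N$ by $N/N_{>d}$, and Step 2 follows.

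\emph{Step 3.} Choose $\nu$ so that $F'$, and hence $\Gamma F'$, lies in cohomological degrees $>-\nu$. The complex $F^p_M$ has a filtration by shifts of the free modules $\C[L_M]\otimes U\otimes\Omega_M^a$, whose length is independent of $M$. By Lemma~\ref{lemma:free}(3), \eqref{eqn:freeD} and the five lemma, $\Gamma$ maps the right side of \eqref{eqn:stepC} bijectively onto the right side of \eqref{eqn:stepD} for $N=\Gamma F'$.
\end{proof}

\subsection{The essential image and Seiberg-like duality}

\begin{thm}\label{thm:image}
The thick subcategory of $\cD$ generated by the image of $\Gamma$ is $\cD_X$.
\end{thm}

\begin{proof}
For a lattice $\Lambda\subset\bK^n$, let $L(\Lambda)$ be obtained from $L_0$ by replacing its last summand with $\Hom_\bO(\Lambda_k^0,\Lambda)$. Given $(Y,\Lambda,\cE)$ as in \eqref{eqn:hecke}, the complex
\begin{equation}\label{eqn:heckeC}
\RG\big(Y,\cE\otimes\C[L(\Lambda)]\big)
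\end{equation}
lies in $\cA$, by the Koszul resolution on a large lattice. Locally on $Y$, the lattice $L(\Lambda)$ is a translate of $L_0$ under $\GL_n(\bK)$. So by Proposition~\ref{prop:vac}, $\Gamma$ sends \eqref{eqn:heckeC} to \eqref{eqn:hecke}. It remains to show that the objects \eqref{eqn:heckeC} generate $\cC$ as a thick subcategory, up to Novikov functors and characters.

Define $\cC^\flat$ in the same way as $\cC$, with $T$ replaced by $\GL_n(\bO)$. Let $\pi\in\GL_n(\bK)$ be the analogue of the $\pi_j$. For $e\in\Z$ put $P=\GL_n(\bO)\cap\pi^e\GL_n(\bO)\pi^{-e}$. For a finite dimensional representation $U$ of $P\rtimes\C^\times$, define the \emph{Hecke functor}
\[
\sH F=\RInd_P^{\GL_n(\bO)}(U\otimes\pi^eF).
\]
It commutes with the Demazure and Novikov functors, so it acts on $\cC^\flat$. Let $\mathcal T\subset\cC^\flat$ be the smallest thick subcategory which contains $W(\C)$ and is stable under Hecke functors, the $q_j^{\pm1}$, and twists by characters. A composition of Hecke functors applied to $W(\C)$ has the form \eqref{eqn:heckeC}, with $Y$ a tower of Grassmannians. So it suffices to prove that $\mathcal T=\cC^\flat$.

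We first show that $\mathcal T$ contains the Wilson lines of the last node. Let $\Lambda$ run over the sublattices of colength one in $\bO^n$, parametrized by $\bP^{n-1}$. The Koszul resolution of $\C[L(\Lambda)]$ over $\C[L_0]$ has terms $\wedge^iE_k\otimes\cO(-i)$, with $0\le i\le r_k<n$. Twist it by $\cO(\ell)$, where $0\le\ell\le r_k$, and take cohomology. We obtain an object of $\mathcal T$ with terms
\[
W(\wedge^iE_k)\otimes\Sym^{\ell-i}\C^n,\qquad0\le i\le\ell.
\]
By induction on $\ell$, we have $W(\wedge^\ell E_k)\in\mathcal T$. These complexes exist before dividing by $\cN$, so we may tensor them by any representation of $\GL(E_k)$ and repeat the argument. Every irreducible representation of $\GL(E_k)$ is a summand of a product of exterior powers and a power of the determinant. Hence all their Wilson lines lie in $\mathcal T$.

We now prove $\mathcal T=\cC^\flat$ by induction on $k$, the case $k=0$ being trivial. The Wilson line of an irreducible representation is an external product $F_1\boxtimes F_2$. Here $F_1$ belongs to the category $\cC^\flat$ of the shorter quiver $(r_1,\dots,r_{k-1};r_k)$, and $F_2$ is a complex on $\Hom(E_k,\C^n)\otimes\bK$ which is equivariant for the stabilizers of $\Lambda_k^0$ and $\bO^n$. We show that all products of this kind lie in $\mathcal T$.

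By the induction hypothesis, we may assume that $F_1$ is a composition of Hecke functors applied to $W(\C)$. These functors can be moved across the node $k$. Indeed, in $\cC^\flat$ we have
\begin{align*}
(\sH F_1)\boxtimes F_2&=D_{P_{k,0}}\big(\pi_k^eF_1\boxtimes(U\otimes F_2)\big)\cong\pi_k^eF_1\boxtimes(U\otimes F_2)\\
&=q_k^e\big(F_1\boxtimes\pi_k^{-e}(U\otimes F_2)\big)\cong q_k^e\big(F_1\boxtimes D_{P_{k,0}}\pi_k^{-e}(U\otimes F_2)\big).
\end{align*}
So we may assume that $F_1=W(\C)$. The complex $F_2$ is built from the modules $\C[\Hom_\bO(\Lambda_k^0,z^{-M}\bO^n)]\otimes U'$, with $U'$ a representation of $\GL(E_k)\times\GL_n\times\C^\times$. For such a module, $W(\C)\boxtimes F_2$ is a sum of Hecke functors applied to Wilson lines of the last node. Hence it lies in $\mathcal T$.
\end{proof}

The category $\cD$ is idempotent complete, so Theorems~\ref{thm:ff} and~\ref{thm:image} prove Theorem~\ref{thm:main}.

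\begin{proof}[Proof of Corollary~\ref{cor:dual}]
The isomorphisms $\wedge^r\C^n\cong\wedge^{n-r}(\C^n)^*\otimes\det\C^n$ identify the varieties $\widetilde X$ of the two quivers, together with their Pl\"ucker embeddings. They therefore identify the rings $R$, the cones $Z$ and the categories $\cD$. The gradings are matched using the character $\det\C^n$ of $T$, and $q_j$ corresponds to $q_{k+1-j}$. The actions of $g\in\GL_n(\bK)$ on $\wedge^r\bK^n$ and on $\wedge^{n-r}(\bK^n)^*$ differ by the scalar $\det g$, and scaling by $\bO^\times$ preserves $\Spec R$. So $R(\Lambda)$ corresponds to a Novikov translate of the ring attached to the dual lattice $\Lambda^\vee$. The two subcategories $\cD_X$ thus coincide, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}
For the quiver $(1;n)$ the group $\cG^1$ is trivial and $\cN=0$. So $\cC$ is the category of graded coherent sheaves on $\bK^n$, the category of line operators of $n$ free chiral fields. By Corollary~\ref{cor:dual}, up to summands it is also the category of the quiver $(n-1;n)$. This is the confinement of the $\SL_{n-1}$ theory with $n$ flavors, the free fields being the $n$ maximal minors.
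\end{example}

\section{The Coulomb branch equations and the quantum K ring}\label{sec:K}

In this section we prove Theorem~\ref{thm:K}.

\subsection{Preliminaries}
Let $X^{(j)}=(X^{(j)}_1,\dots,X^{(j)}_{r_j})$ be the weights of $E_j$, so that $X^{(k+1)}=(T_1,\dots,T_n)$. Define polynomials in $\xi$ with coefficients in $\Rep(G\times T)[q]$ by
\[
b_j(\xi)=\prod_{l=1}^{r_{j+1}}\Big(1-\frac{\xi}{X^{(j+1)}_l}\Big)+(-1)^{r_j}q_j\frac{\xi^{r_j}}{e_{r_j}(X^{(j)})}\prod_{l=1}^{r_{j-1}}\Big(1-\frac{X_l^{(j-1)}}{\xi}\Big).
\]
The Coulomb branch equations are $b_j(X_i^{(j)})=0$. In symmetrized form they say that $\prod_i(\xi-X_i^{(j)})$ divides $b_j(\xi)$. Let $J$ be the ideal generated by the coefficients of the remainders. By Lagrange interpolation, $J$ is also generated by the elements
\begin{equation}\label{eqn:bethe}
\sum_{i=1}^{r_j}\frac{(X_i^{(j)})^s\,b_j(X_i^{(j)})}{\prod_{l\ne i}(1-X_i^{(j)}/X_l^{(j)})},\qquad1\le j\le k,\quad1\le s\le r_j.
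\end{equation}
Introducing the remaining roots of $b_j$ and applying Vieta's formulas gives the Coulomb branch presentation of \cite[\S 5.4]{GMSXZZb}. It differs from the Whitney presentation by the change of variables given there. Thus the Whitney presentation takes the following form.

\begin{thm}[\cite{GMSXZZb,HK}; see also \cite{AHMOX}]\label{thm:whitney}
The $\fm$-adic completion of $\Rep(G\times T)[q]/J$ is isomorphic to $\QK_T(X)$ as a $\K_T(\pt)[\![q]\!]$-algebra, by a map sending $\wedge^\ell E_j$ to $\wedge^\ell\cS_j$.
\end{thm}

\subsection{A categorical derivation of the Coulomb branch equations}

\begin{prop}\label{prop:bethe}
Fix $j$, $s$ and a representation $U$ of $G\times T$. There are finite complexes of Wilson lines $F_1$, $F_2$ and an isomorphism $F_1\cong q_jF_2$ in $\cC$, such that at $\hbar=1$ the formal difference $[F_1]-q_j[F_2]$ is the product of $U$ with \eqref{eqn:bethe}. The class $[F_1]$ does not involve $\hbar$.
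\end{prop}

\begin{proof}
Let $\ell=z\Lambda_j^{-1}/z\Lambda_j^0\subset E_j$, and put $F=U\otimes\ell^s\otimes\C[L_0\cap\pi_jL_0]$. In $\cC$ we have
\[
D_{P_{j,0}}F\cong F\cong D_{P_{j,-1}}F.
\]
Write $x_i=X_i^{(j)}$. The conormal space of $L_0\cap\pi_jL_0$ in $L_0$ is $\ell\otimes E_{j+1}^*$. Using the Koszul resolution and pushing forward from the space of lines in $E_j$, we see that $F_1=D_{P_{j,0}}F$ is a complex of Wilson lines. By localization its class is
\[
U\cdot\sum_i\frac{x_i^s\prod_l(1-x_i/X_l^{(j+1)})}{\prod_{l\ne i}(1-x_i/x_l)}.
\]
Up to a power of $\hbar$, the conormal space of $L_0\cap\pi_jL_0$ in $\pi_jL_0$ is $E_{j-1}\otimes\ell^{-1}$, and $\ell$ is a \emph{quotient} line of $\Lambda_j^{-1}/z\Lambda_j^{-1}$. Hence $D_{P_{j,-1}}F=q_jF_2$, where $F_2$ is a complex of Wilson lines whose class at $\hbar=1$ is
\[
U\cdot\sum_i\frac{x_i^s\prod_l(1-X_l^{(j-1)}/x_i)}{\prod_{l\ne i}(1-x_l/x_i)}.
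\]
The ratio of the two denominators is $(-1)^{r_j-1}x_i^{r_j}/e_{r_j}(x)$, and the claim follows.
\end{proof}

In the physics derivation, the factor $(-1)^{r_j-1}x_i^{r_j}/e_{r_j}(x)$ comes from a choice of Chern--Simons levels. Here it arises from the two projective spaces, with no choice made.

\subsection{The Grothendieck group}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Choose $U_1,\dots,U_h\in\Rep(G\times T)$ whose classes form a basis of $\K_T(X)$. We claim that for every $N$, the $[W(U_i)]$ form a basis of $\K^+/\fm^N\K^+$ over $\K_T(\pt)[\hbar^{\pm1}][q]/\fm^N$. Assume this. By Proposition~\ref{prop:bethe} and Theorem~\ref{thm:whitney}, the rule $U\mapsto[W(U)]$ defines a surjection
\[
\QK_T(X)/\fm^N\to\K^+/(\hbar-1,\fm^N)\K^+.
\]
Both sides are free of rank $h$ over $\K_T(\pt)[q]/\fm^N$. So the map is an isomorphism, and the theorem follows.

By Proposition~\ref{prop:bethe}, $\K^+/\fm\K^+$ is a quotient of $\K_T(X)[\hbar^{\pm1}]$. Hence the $[W(U_i)]$ span. To prove independence, let $\chi_d(F)\in\K_T(\pt)(\!(\hbar)\!)$ be the Euler characteristic of the part of $\Gamma F$ of multidegree $d$. It is additive on $\K_0(\cC)$, and $\chi_d(q^\beta F)=\hbar^{\beta\cdot d}\chi_d(F)$. Computing $\Gamma W(U)$ by the Chevalley--Eilenberg complex of $\bigoplus_jz\,\mathfrak{sl}(E_j)[\![z]\!]$ gives
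\[
\chi_d(W(U))=\Big(\C[V]\otimes U\otimes\Theta\otimes\bigotimes_j(\det E_j)^{-d_j}\Big)^G
\]
for a fixed series $\Theta\in1+\hbar\Rep(G\times T)[\![\hbar]\!]$.

A nontrivial linear relation modulo $\fm^N$ gives a finite sum $\sum_\beta q^\beta[W(U_\beta)]=0$ in $\K_0(\cC)$, in which the $U_\beta$ with $|\beta|<N$ are combinations of the $U_i$ and are not all zero. Choose $d$ with positive entries such that the numbers $\beta\cdot d$ occurring in the sum are distinct, and such that $|\beta|<|\beta'|$ implies $\beta\cdot d<\beta'\cdot d$. Let $\beta$ minimize $\beta\cdot d$ subject to $U_\beta\ne0$; then $|\beta|<N$. Let $U$ be the coefficient of the lowest power of $\hbar$ in $U_\beta$. Its class in $\K_T(X)$ is nonzero.

Apply $\chi_{md}$ for $m\gg0$ and take the coefficient of the lowest possible power of $\hbar$. Since $V\setminus V^\circ$ has codimension at least two, Serre vanishing gives
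\[
\chi^T_X\Big(U\cdot\prod_j(\det\cS_j)^{-md_j}\Big)=0\qquad\text{for all }m\gg0.
\]
An ample line bundle on $X$ has distinct characters at the $T$-fixed points. By the localization formula, $U$ vanishes at every fixed point, so its class in $\K_T(X)$ is zero. This is a contradiction.
\end{proof}

\appendix
\section{Uniform degree bounds for syzygies}\label{app}

This appendix proves the finiteness statement used in Step 2 of the proof of Theorem~\ref{thm:ff}. We need only three properties of the commutative rings $R_M$. They are connected and nonnegatively graded by degree. The maps $R_{M'}\to R_M$ are surjective. Finally, $R_{M'}\to R_M$ is isomorphic to $R_{M'-M}\to R_0$ by an isomorphism preserving degrees.

Let $F$ be a bounded complex of graded $R$-modules whose degrees are bounded below. We call $F$ \emph{tame} if for every $i$ there is a $d_i$ such that $\Hom_\cD(F,H[i])=0$ for all graded modules $H$ concentrated in a single degree greater than $d_i$.

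\begin{prop}\label{prop:tame}
Assume that $R$ and $F$ are tame. For every $\nu$ there is a $d$ such that $\Hom_\cD(F,N)=0$ whenever $N$ lies in cohomological degrees $\ge-\nu$ and in degrees $>d$.
\end{prop}

\begin{proof}
Let $t_i(F)$ be the supremum, over all $M$, of the degrees occurring in $\Tor_i^{R_M}(F,\C)$. It equals $-\infty$ for $i\ll0$. It suffices to show that $t_i(F)<\infty$ for all $i$. Indeed, take $d\ge t_i(F)$ for all $i\le\nu$. Then the minimal free resolution of $F$ over any $R_M$ has no nonzero chain map to a complex in cohomological degrees $\ge-\nu$ and degrees $>d$.

Suppose that a degree $e>d_i$ occurs in $\Tor_i^{R_M}(F,\C)$. Then there is a nonzero class in $\Ext^i_{R_M}(F,H)$, for some $H$ concentrated in degree $e$. By tameness, for some $M'\ge M$ its image vanishes in
\[
\Ext^i_{R_{M'}}(F,H)=\Hom_{R_M}(F,C[i]),\qquad C=\mathrm{RHom}_{R_{M'}}(R_M,H).
\]
We have $\HH^0(C)=H$, so the class comes from $\Hom_{R_M}(F,\tau^{\ge1}C[i-1])$. Hence $\Ext_{R_M}^{i-1-l}(F,\HH^l(C))\ne0$ for some $l\ge1$. The module $\HH^l(C)=\Hom(\Tor_l^{R_{M'}}(R_M,\C),H)$ lives in degrees between $e-t_l(R)$ and $e$. Therefore
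\[
t_i(F)\le\max\Big(d_i,\ \max_{l}\big(t_{i-1-l}(F)+t_l(R)\big)\Big),
\]
where $l\ge1$ runs over the finitely many indices with $t_{i-1-l}(F)\ne-\infty$. For $F=R$ only indices $l\le i-1$ occur, so all $t_i(R)$ are finite by induction on $i$. A second induction on $i$ gives the claim for $F$.
\end{proof}

\end{document}
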